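# String Diagrams for Optics with Many Legs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boisseau showed that optics are the 2-cells of Tambara modules with one pair of oriented wires on each side. We extend this representation theorem to all boundaries, for all actegories. After freely adding internal homs and indeterminate objects, which changes no arrows or optics between the old objects, every 2-cell is a string diagram, unique up to the rules of the calculus. For a symmetric monoidal category the extension can be kept symmetric. We determine exactly which boundaries need no extension. Among monoidal categories with distributive coproducts, states and effects, we show that those needing no extension are those with duals, up to splitting idempotents. We then treat cartesian and linear lenses over their own base.

## 1 Introduction

An optic is a process with a hole: it sends a value out, keeps a residual, and resumes when an answer arrives. Boisseau [1] draws optics in the bicategory $\mathit{Tamb}$ of Tambara modules, using right-going wires $R_x$ and left-going wires $L_x$. His representation theorem identifies optics with the 2-cells $R_x\otimes L_u\to R_y\otimes L_v$. He leaves 2-cells with more legs to future work, suggesting that they are related to combs and dialogues.

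The closest later result is by Boisseau, Nester and Román [2], who describe optics and combs in the free cornering of a monoidal category by generators and equations. Nester and Voorneveld [14] interpret the free cornering of a cartesian closed category in strong functors, and Braithwaite and Román [3] give diagrams for actions. On the semantic side, 2-cells out of $L_u\otimes R_x$ are the supermaps of Hefford and Wilson [10]. Wilson, Hefford and Hoffreumon [18] represent them concretely for theories with a channel-state duality. These 2-cells are the difficult ones, because their source is not representable and the Yoneda lemma does not compute them.

We prove a representation theorem with no restriction on the boundary and no hypothesis on the actegories (Theorem 11). It holds over a canonical conservative extension, where a 2-cell is determined by its value at a fresh object and that value is a diagram. Theorems 12 and 14 show that the extension cannot be omitted. The main tool is glueing, following Lafont [11] and Hasegawa [9]. Our use of a fresh object is inspired by the genericity theorem of Longo, Milsted and Soloviev [12] and by the linear state translation of Møgelberg and Staton [13].

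## 2 Background

We write $f;g$ for composition in diagrammatic order. Categories are small, apart from auxiliary ones such as presheaf categories.

### 2.1 Bases

**Definition 1.** Fix a set of *sorts* containing $0$. A *base* $\mathcal A$ consists of a monoidal category $(\mathcal A_0,\otimes,I)$ and an $\mathcal A_0$-actegory $(\mathcal A_k,\odot)$ for each sort $k$, where $\mathcal A_0$ acts on itself by $\otimes$. We write $\alpha,\lambda,\rho$ for the constraints.

A *lax morphism* $H$ of bases is a family of functors, one for each sort, with natural maps $I\to HI$ and $Hm\odot Hx\to H(m\odot x)$ compatible with the constraints. It is a *morphism* if these maps are invertible.

An *internal hom* of $x,y:\mathcal A_k$ is an object $[x,y]:\mathcal A_0$ representing $\mathcal A_k(-\odot x,y)$. A base is *closed* if it has a chosen internal hom for every such pair. A morphism is *closed* if it preserves the internal homs that exist. A morphism between closed bases is *strict* if it preserves all the chosen structure on the nose.

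In the *symmetric case*, $0$ is the only sort and all monoidal categories and functors are required to be symmetric.

Presheaves on a base form a closed base $\widehat{\mathcal A}$ by Day convolution [6]. A map $Y\odot Z\to W$ is a natural family $Y(m)\times Z(x)\to W(m\odot x)$, and $[Y,Z](m)=\mathrm{Nat}(Y,Z(m\odot-))$. The Yoneda embedding $\mathsf y$ is a closed morphism, and $[\mathsf yx,Z]\cong Z(-\odot x)$.

### 2.2 Tambara Modules

A Tambara module $i\to j$ is a functor $P:\mathcal A_i^{op}\times\mathcal A_j\to\mathit{Set}$ with a strength $P(a,b)\to P(m\odot a,m\odot b)$. With profunctor composition and strength-preserving natural transformations, these form a bicategory $\mathit{Tamb}_{\mathcal A}$.

For $x:\mathcal A_k$ we have modules
$$R_x=\mathcal A_k(-,{=}\odot x):k\to0,\qquad L_x=\mathcal A_k(-\odot x,{=}):0\to k.$$
They are adjoint, with a cup $1_0\to L_x\otimes R_x$ and a cap $R_x\otimes L_x\to 1_k$. Moreover $R_x\otimes R_m\cong R_{m\odot x}$ and $R_I\cong1_0$, and the functors $R$ and $L$ are fully faithful [1].

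**Theorem 2** ([1], after [15, 16]). *The set $(R_x\otimes L_u)(a,b)$ is the set of optics from $(a,b)$ to $(x,u)$. For every parallel module $Q$, evaluation at the identity optic is a bijection*
$$\mathit{Tamb}_{\mathcal A}(R_x\otimes L_u,Q)\cong Q(x,u).$$

The representation theorem of [1] is the case $Q=R_y\otimes L_v$.

## 3 Diagrams as Syntax

### 3.1 The Calculus

To ask whether every 2-cell is a diagram, we must separate diagrams from what they denote.

**Definition 3.** The 2-category $\mathit{Diag}_{\mathcal A}$ has the sorts as objects. Its 1-cells, called *boundaries*, are composable words in letters $R_x:k\to0$ and $L_x:0\to k$, for $x:\mathcal A_k$. We write $1_k$ for the empty word at $k$. Its 2-cells, called *diagrams*, are generated by:

- a box $R_f:R_x\to R_y$ for each $f:x\to y$;
- invertible cells $\mu_{m,x}:R_xR_m\to R_{m\odot x}$ and $\iota:1_0\to R_I$;
- cups $\eta_x:1_0\to L_xR_x$ and caps $\varepsilon_x:R_xL_x\to1_k$.

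The equations are functoriality of $R$, naturality of $\mu$, the two snake equations, and
$$(R_x\mu_{m,n});\mu_{m\otimes n,x};R_\alpha=(\mu_{n,x}R_m);\mu_{m,n\odot x},$$
$$(R_x\iota);\mu_{I,x};R_\lambda=\mathrm{id},\qquad(\iota R_m);\mu_{m,I};R_\rho=\mathrm{id}.$$

Boxes $L_f$ and isomorphisms $L_mL_x\cong L_{m\odot x}$ and $L_I\cong1_0$ are defined as mates. The sliding equations then hold, so these are the rules used in [1]. They are valid in $\mathit{Tamb}$, which gives the *interpretation*
$$[\![-]\!]:\mathit{Diag}_{\mathcal A}(P,Q)\to\mathit{Tamb}_{\mathcal A}(P,Q).$$
On the right we let a boundary stand for the module it denotes.

### 3.2 Evaluating Diagrams

**Definition 4.** A *right action* of $\mathcal A$ is a family of categories $X_k$ with functors $\cdot:X_0\times\mathcal A_k\to X_k$ and natural isomorphisms $\mu:(p\cdot m)\cdot x\to p\cdot(m\odot x)$ and $\iota:p\to p\cdot I$ satisfying the three equations above. It is a *model* if every $-\cdot x$ has a chosen right adjoint $[x,-]$.

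A *comparison* $H:X\to Y$ of models is a family of functors with natural maps $h:Hp\cdot x\to H(p\cdot x)$, compatible with $\mu$ and $\iota$, whose mates $h^\sharp:H[x,q]\to[x,Hq]$ are invertible.

In a model, a boundary $P:i\to j$ gives a functor $X_j\to X_i$ by
$$R_xp=p\cdot x,\qquad L_xq=[x,q],\qquad(PP')q=P(P'q).$$
A diagram $d:P\to Q$ gives a natural transformation $d_q:Pq\to Qq$.

**Example 5.** We use three kinds of model.

1. A morphism $K:\mathcal A\to\mathcal S$ into a closed base makes $\mathcal S$ a model, with $p\cdot x=p\odot Kx$.
2. For a fixed sort $j$, the categories of boundaries $k\to j$ form a model $\mathit{Diag}(-,j)$, with $S\cdot x=R_xS$ and $[x,S]=L_xS$. Evaluating a diagram at $1_j$ returns that diagram.
3. Presheaves on a right action $\Sigma$ form a model $\widehat\Sigma$, with
$$(Z\cdot x)(s)=\int^p\Sigma(s,p\cdot x)\times Z(p),\qquad[x,Z]=Z(-\cdot x).$$
For $\Sigma=\mathcal A$ we have $P(\mathsf yu)\cong[\![P]\!](-,u)$, and $d$ acts as $[\![d]\!]$.

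Suppose $X$ is a model and $F:\Sigma\to X$ preserves the action up to coherent isomorphism. Then the *nerve* $Hq=X(F-,q)$ is a comparison $X\to\widehat\Sigma$. Its map $h$ sends $f:s\to s'\cdot x$ and $g:Fs'\to p$ to $Ff;(g\cdot x)$, and $h^\sharp$ is the adjunction bijection.

**Lemma 6.** *For a comparison $H$ and an object $q$, define $h_P:P(Hq)\to H(Pq)$ by*
$$h_{1}=\mathrm{id},\qquad h_{R_xP}=(h_P\cdot x);h,\qquad h_{L_xP}=[x,h_P];(h^\sharp)^{-1}.$$
*These maps are natural with respect to diagrams $P\to Q$. They are invertible if $h$ is.*

*Proof.* See Appendix A.1. ∎

### 3.3 Combs

A *turn* in a boundary is a pair of consecutive letters $L_uR_x$. Sources without turns are handled by the following version, for actegories, of the description of combs in [2, Lemma 2].

**Proposition 7.** *Suppose that $P$ has no turn and is not $1_k$ with $k\neq0$. Then the interpretation $\mathit{Diag}_{\mathcal A}(P,Q)\to\mathit{Tamb}_{\mathcal A}(P,Q)$ is bijective for every $Q$.*

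*Proof.* Using $\mu$, $\iota$ and their mates, we may assume $P=R_xL_u$, with $u$ of sort $j$. By Theorem 2 we must show that $d\mapsto[\![d]\!](\mathrm{id})$ is a bijection onto $[\![Q]\!](x,u)$.

Surjectivity is by induction on $Q$, for all $x$ at once.

- If $Q$ is empty, then $f:x\to u$ comes from $(R_fL_u);\varepsilon_u$.
- If $Q=L_vQ'$, bending the wire $v$ reduces the problem to $R_{x\odot v}L_u\to Q'$.
- If $Q=R_yQ'$, an element is represented by $f:x\to m\odot y$ and $q\in[\![Q']\!](m,u)$. If $q$ comes from $d'$, this element comes from $((R_f;\mu^{-1})L_u);(R_yd')$.

For injectivity, let $H$ be the nerve of $\mathcal A\to\mathit{Diag}(-,j)$, $a\mapsto R_aL_u$. The cap $\varepsilon_u$ gives a map $\mathsf yu\to H1_j$. Lemma 6 then gives maps
$$\psi_Q:[\![Q]\!](x,u)\cong Q(\mathsf yu)(x)\to Q(H1_j)(x)\to\mathit{Diag}_{\mathcal A}(R_xL_u,Q),$$
natural in $Q$. Unfolding the definition, $\psi_P$ sends the identity optic to $(R_{\lambda^{-1}};\mu^{-1};R_x\iota^{-1})L_u$, which is the identity diagram. Naturality gives $d=\psi_Q([\![d]\!](\mathrm{id}))$ for every $d$. ∎

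## 4 Representing All Diagrams

### 4.1 Indeterminates

**Definition 8.** Let $T$ be a set of sorted *indeterminates*. We write $\mathcal A[T]$ for the free closed base equipped with a closed morphism $K:\mathcal A\to\mathcal A[T]$ and an object for each element of $T$.

Its objects are the terms built from the objects of $\mathcal A$ and from $T$ using $I$, $\odot$ and $[-,-]$. Its arrows are generated, under the operations of a closed base, by the arrows of $\mathcal A$, the structure isomorphisms of $K$, and inverses to the maps $K[x,y]\to[Kx,Ky]$ for the homs existing in $\mathcal A$. We impose just the equations saying that this is a closed base and that $K$ is a closed morphism.

Thus a closed morphism from $\mathcal A$ to a closed base $\mathcal E$, together with values for the indeterminates, extends uniquely to a strict morphism $\mathcal A[T]\to\mathcal E$.

From now on $T$ has infinitely many elements of each sort, and $\mathcal S=\mathcal A[T]$. Every object or arrow of $\mathcal S$ can be written with finitely many indeterminates. We call $t$ *fresh* for it if it can be written without $t$. For $b$ of the same sort as $t$, the *substitution* $[t:=b]$ is the strict endomorphism of $\mathcal S$ that sends $t$ to $b$ and fixes $\mathcal A$ and the other indeterminates. It fixes everything for which $t$ is fresh.

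Since $\mathcal S$ is closed, the Yoneda lemma gives $[\![P]\!](a,b)\cong\mathcal S(a,Pb)$. The strength corresponds to maps $m\odot Pb\to P(m\odot b)$ built from associators, evaluation and currying. A 2-cell $\tau:P\to Q$ is therefore a natural family $\tau_b:Pb\to Qb$ commuting with these maps, and $[\![d]\!]$ is the family $d_b$.

**Lemma 9.** *Let $\tau\in\mathit{Tamb}_{\mathcal S}(P,Q)$. If $t$ is fresh for $b$, for $\tau_b$ and for the labels of $P$ and $Q$, then $\tau_b=\tau_t[t:=b]$.*

*Proof.* Let $\mathrm{map}^P_{b,c}$ be the composite $[b,c]\odot Pb\to P([b,c]\odot b)\to Pc$. As $\tau$ is natural and preserves strength,
$$\mathrm{map}^P_{b,t};\tau_t=([b,t]\odot\tau_b);\mathrm{map}^Q_{b,t}.$$
Substituting $b$ for $t$ gives
$$\mathrm{map}^P_{b,b};\tau_t[t:=b]=([b,b]\odot\tau_b);\mathrm{map}^Q_{b,b}.$$
Now precompose with the name $I\to[b,b]$ of the identity. Both occurrences of $\mathrm{map}$ become $\lambda$, and the claim follows. ∎

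A *stage* is a base $\mathcal B$ that is either $\mathcal A[T_0]$ for a finite $T_0\subseteq T$, or $\mathcal A$ itself, in which case we put $T_0=\emptyset$. We also write $K$ for the canonical closed morphism $\mathcal B\to\mathcal S$. A scalar $s:I\to I$ of $\mathcal B$ acts naturally on each object $z\cong KI\odot z$ of $\mathcal S$. We write $s*f$ for an arrow $f$ followed by this action.

**Lemma 10.** *Let $P,Q:i\to j$ be boundaries over a stage $\mathcal B$, and let $t\notin T_0$ be an indeterminate of sort $j$. Then*
$$\mathcal B_0(I,I)\times\mathit{Diag}_{\mathcal B}(P,Q)\to\mathcal S_i(Pt,Qt),\qquad(s,d)\mapsto s*d_t$$
*is a bijection. In the symmetric case, $d\mapsto d_t$ is a bijection instead.*

*Proof.* By glueing $\mathcal S$ to presheaves on a base that contains the diagrams; see Appendix A.2. ∎

### 4.2 A Representation Theorem for All Boundaries

These two lemmas give our main result.

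**Theorem 11** (Full representation theorem). *Let $\mathcal A$ be any base and let $\mathcal S=\mathcal A[T]$.*

1. *For all parallel boundaries $P,Q$ over $\mathcal A$, interpretation over $\mathcal S$ is a bijection*
$$\mathit{Diag}_{\mathcal A}(P,Q)\cong\mathit{Tamb}_{\mathcal S}(P,Q).$$
2. *For all parallel boundaries $P,Q$ over $\mathcal S$, interpretation is a bijection*
$$\mathit{Diag}_{\mathcal S}(P,Q)\cong\mathit{Tamb}_{\mathcal S}(P,Q).$$
3. *The morphism $K:\mathcal A\to\mathcal S$ is fully faithful, and so are the functors it induces on optics.*

*The bijections preserve identities, composition and tensoring. The same statements hold in the symmetric case, where $\mathcal S$ is symmetric monoidal closed.*

*Proof.* We first show that $\mathit{Diag}_{\mathcal B}(P,Q)\to\mathit{Tamb}_{\mathcal S}(P,Q)$ is bijective for every stage $\mathcal B$ and all $P,Q:i\to j$ over $\mathcal B$. Injectivity follows from Lemma 10.

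Let $\tau:P\to Q$ be a 2-cell. For each $t\notin T_0$ of sort $j$, Lemma 10 gives a unique pair $(s^t,d^t)$ over $\mathcal B$ with $\tau_t=s^t*d^t_t$. Any other such indeterminate $t'$ is fresh for $\tau_t$. Lemma 9 therefore gives
$$\tau_t=\tau_{t'}[t':=t]=s^{t'}*d^{t'}_t.$$
By uniqueness the pair does not depend on $t$; call it $(s,d)$. For an arbitrary object $b$, choose $t\notin T_0$ fresh for $b$ and $\tau_b$. Lemma 9 gives
$$\tau_b=s*d_b.$$
In the symmetric case there is no $s$, and we have $\tau=[\![d]\!]$.

In the general case we must show that $Ks$ is the identity. Choose any $b:\mathcal S_j$ and put $a=Pb$. The set $[\![P]\!](a,b)$ is nonempty, so Theorem 2 and Proposition 7 give a diagram $e:R_aL_b\to P$ over $\mathcal S$. By Proposition 7 again, $[\![e]\!];\tau=[\![e']\!]$ for a diagram $e'$. Choose a finite $T_1\supseteq T_0$ such that $e$ and $e'$ lift to $\mathcal A[T_1]$, and choose $t\notin T_1$. Then
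$$s*(e;d)_t=\mathrm{id}*e'_t.$$
By Lemma 10 for the stage $\mathcal A[T_1]$, the scalar $s$ becomes the identity there, hence also in $\mathcal S$. So $\tau=[\![d]\!]$.

The stage $\mathcal A$ gives (1). For (2), any two boundaries over $\mathcal S$ come from some $\mathcal A[T_0]$, which gives surjectivity. Any two parallel diagrams over $\mathcal S$ lift to parallel diagrams over some $\mathcal A[T_0]$, since they are finite terms and $\mathcal A[T_0]\to\mathcal S$ is injective on objects. If they have the same interpretation, their lifts are equal. This gives injectivity.

For (3), combine Proposition 7, part (1) and Theorem 2:
$$[\![Q]\!]_{\mathcal A}(x,u)\cong\mathit{Diag}_{\mathcal A}(R_xL_u,Q)\cong\mathit{Tamb}_{\mathcal S}(R_xL_u,Q)\cong[\![Q]\!]_{\mathcal S}(Kx,Ku).$$
For $Q$ empty this is the action of $K$ on arrows, and for $Q=R_yL_v$ it is its action on optics. Finally, interpretation preserves identities and both compositions by definition. ∎

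By (1), the rules of Definition 3 are complete and no generator is missing. By (2), the construction need not be iterated.

**Note.** For a single monoidal category, an extension satisfying (2) and (3) can also be obtained by freely adjoining duals, as in Delpeuch [7], since duals remove turns. That route is closed in the symmetric case, where the free compact closure is not a full extension [8]. Indeed, finite sets with their product have no full symmetric monoidal embedding in any compact closed category: the trace of $1\times\emptyset\to\emptyset\times\emptyset$ would be a map $1\to\emptyset$.

## 5 Keeping the Base Fixed

### 5.1 Which Boundaries

The *shape* of a pair of parallel boundaries records their sorts and orientations and forgets their labels.

**Theorem 12.** *Fix a shape $P\to Q$, and consider the interpretation $\mathit{Diag}_{\mathcal A}(P,Q)\to\mathit{Tamb}_{\mathcal A}(P,Q)$ for all bases $\mathcal A$ and all labellings.*

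1. *It is always surjective if and only if $P$ has no turn and is not $1_k$ with $k\ne0$. It is then always bijective.*
2. *It is always injective if and only if $P$ has no turn or no diagram has this shape.*

*Proof.* By Proposition 7 and three counterexamples; see Appendix A.3. ∎

### 5.2 Which Bases

We now take a single monoidal category $M$. The obstruction will be a 2-cell that chooses the order of two interactions. This is a classical form of the switch of Chiribella, D'Ariano, Perinotti and Valiron [5], who showed that a circuit for the switch would yield a time loop. A diagram has to commit to one order, in the manner of Whitman's condition for free lattices [17].

**Lemma 13.** *Let $d:R_wL_uR_x\to R_xL_u$ be a diagram. Then either $d$ factors through some $R_c$, or $d=(\delta L_uR_x);(R_xd')$ for some $\delta:R_w\to R_xR_c$ and $d':R_cL_uR_x\to L_u$.*

*Proof.* See Appendix A.4. ∎

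**Theorem 14.** *Suppose that $M$ has binary coproducts preserved by $\otimes$ in each variable, and that every object $u$ has a state $I\to u$ and an effect $u\to I$. The following are equivalent.*

1. *The interpretation over $M$ is bijective for all boundaries.*
2. *Every 2-cell of the form $R_wL_uR_x\to R_xL_u$ is a diagram.*
3. *In the idempotent completion of $M$, either every object of $M$ has a left dual or every object of $M$ has a right dual.*

*Proof.* Idempotents split in $\mathit{Tamb}$. So $R$ and $L$ extend to fully faithful functors on the idempotent completion, whose images are the retracts of the $R_c$ and of the $L_c$ respectively. Both respect tensor products, with $R$ reversing their order. By uniqueness of adjoints, (3) is equivalent to:

(3′) Every $L_u$ is a retract of some $R_c$, or every $R_x$ is a retract of some $L_c$.

Assume (3′). By Proposition 7 these retractions exist in $\mathit{Diag}$. So every boundary is a retract of a boundary without turns. A retract of a bijection is a bijection, so Proposition 7 gives (1). Clearly (1) implies (2).

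Assume (2). It suffices to show, for each pair $u,x$, that $L_u$ is a retract of some $R_c$ or $R_x$ is a retract of some $L_c$. The state and the effect make both $u$ and $I$ retracts of $u+I$. Replacing $u,x$ by $u+I,x+I$, we may assume that there are 2-cells
$$1\xrightarrow{\,p\,}L_u\xrightarrow{\,r\,}1,\qquad1\xrightarrow{\,p'\,}R_x\xrightarrow{\,r'\,}1$$
whose composites are identities. Put $P=L_uR_x$ and $Q=R_xL_u$, and define $d_1,d_2:P\to Q$ by
$$d_1=(rR_x);(R_xp),\qquad d_2=(L_ur');(p'L_u).$$

The restriction map $Q(a+a',b)\to Q(a,b)\times Q(a',b)$ is bijective. Suppressing distributivity, its inverse sends optics $\langle f\mid g\rangle_n$ and $\langle f'\mid g'\rangle_{n'}$ to $\langle f+f'\mid g\mathbin\triangledown g'\rangle_{n+n'}$, where $\triangledown$ is copairing. This respects sliding. The two composites are identities, by sliding the injections and the codiagonal respectively.

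For $w=I+I$ it follows that $L_wQ$ is the product of two copies of $Q$. Transposing the pair $(d_1,d_2)$ gives a 2-cell $\tau:R_wP\to Q$ whose restrictions along the two injections $I\to w$ are $d_1$ and $d_2$. By (2) it is a diagram, so Lemma 13 applies.

If $\tau$ factors through $R_c$, then so does $d_2$, and so does $\mathrm{id}_{L_u}=(L_up');d_2;(r'L_u)$. Thus $L_u$ is a retract of $R_c$.

Otherwise $d_1=(\delta_1P);(R_xd')$ for some $\delta_1:1\to R_xR_c$. Put $\gamma=(R_cpR_x);d';r$, and let $\gamma^\sharp:R_x\to L_c$ be its transpose. Then
$$\mathrm{id}_{R_x}=(pR_x);d_1;(R_xr)=(\delta_1R_x);(R_x\gamma)=\gamma^\sharp;(\delta_1L_c);(R_x\varepsilon_c).$$
Thus $R_x$ is a retract of $L_c$. ∎

**Note.** Without hypotheses on $M$, (1) does not imply (3). The category $M[T]$ satisfies (1), but an indeterminate $t$ has no dual, even after splitting idempotents. To see this, map $M[T]$ to $(\mathit{Set},\times)$ by sending $M$ to a singleton and every indeterminate to $\emptyset$.

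## 6 Applications

Theorem 14 shows that there are 2-cells that are not diagrams over nonempty finite sets, and over vector spaces of unrestricted dimension. In both settings we can say what is missing.

### 6.1 Cartesian Lenses

Let $M$ be cartesian closed. The arrow $\langle\pi_2,\mathrm{ev}\rangle:x^u\times u\to u\times x$ is an element of $[\![L_uR_x]\!](x^u,u)$. By Proposition 7 it corresponds to a diagram
$$\kappa_{u,x}:R_{x^u}L_u\to L_uR_x.$$
Let $\mathit{Diag}^+$ be the calculus with an inverse adjoined to each $\kappa_{u,x}$. This is a form of Skolemization.

**Proposition 15.** *The interpretation extends to $\mathit{Diag}^+$, where it is bijective for all boundaries.*

*Proof.* With lenses written as pairs of get and put [1], the 2-cell $[\![\kappa]\!]$ is the bijection
$$M(a,x^u)\times M(a\times u,b)\cong M(a\times u,b\times x).$$
So the interpretation extends. Replacing a turn by the source of $\kappa$ decreases the number of pairs consisting of an $L$ and a later $R$. Hence every boundary is isomorphic in $\mathit{Diag}^+$ to some $R_aL_b$.

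For such a source, Proposition 7 gives surjectivity. Its proof of injectivity also applies, using the model $\mathit{Diag}^+(-,0)$: the maps $\psi_Q$ are natural for every whiskered $\kappa$, hence also for its inverse. ∎

### 6.2 Linear Lenses

Let $M$ be the category of vector spaces over a field $\mathbb F$, in a fixed universe, with its tensor product. It is closed, so 2-cells are families of linear maps $\tau_b:Pb\to Qb$ and can be added. Composition and whiskering are additive. The next proof adapts Chase's argument about maps from products to sums [4].

**Proposition 16.** *Over $M$, every 2-cell between boundaries is a finite sum of diagrams.*

*Proof.* Choose bases, so that $R_xb$ is a direct sum and $L_ub$ a product of copies of $b$. Then $Pb$ consists of families of vectors of $b$, subject to a condition on their support that does not depend on $b$.

A 2-cell $\tau$ is zero if $\tau_{\mathbb F}$ kills all families with one-point support. Indeed, a family with support $S$ is an image of the tautological family $g\in P(\mathbb F^{(S)})$. By naturality, every coordinate projection $\mathbb F^{(S)}\to\mathbb F$ kills $\tau(g)$, so $\tau(g)=0$.

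Now take $\tau:L_uP'\to R_yQ'$, with matrix entries $\tau_{\xi\zeta}:P'\to Q'$ indexed by basis vectors $\xi$ of $u$ and $\zeta$ of $y$. Suppose there were infinitely many nonzero entries $\tau_{\xi_n\zeta_n}$ in pairwise distinct rows and columns. Choose $p_n\in P'\mathbb F$ not killed by the $n$th entry. Define $p\in L_uP'(\mathbb F^{(\mathbb N)})$ to have, at $\xi_n$, the image of $p_n$ under the $n$th injection, and zero elsewhere. Naturality for the $n$th projection shows that $\tau(p)$ is nonzero at every $\zeta_n$. This is impossible in a direct sum.

So finitely many rows and columns contain all nonzero entries. By the vanishing criterion, $\tau$ is a finite sum of terms that begin with a projection $L_uP'\to P'$ or end with an injection $Q'\to R_yQ'$. For $\tau:L_uP'\to1$, the same argument shows that only finitely many rows are nonzero, since $\tau(p)$ lies in $\mathbb F^{(\mathbb N)}$. In that case only terms of the first kind are needed.

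We prove the proposition for $\tau:R_aP\to Q$, for all $a$, by induction on the total length of $P$ and $Q$. If $P$ is empty, use Proposition 7. If $P$ begins with an $R$, or $Q$ with an $L$, absorb that wire into $a$.

Otherwise $P=L_uP'$, and $Q$ is $R_yQ'$ or empty. Decompose as above the restriction of $\tau$ to each basis vector of $a$. Let $a'$ and $a''$ have as bases all the resulting terms of the first and second kind. Each basis vector of $a$ has finitely many terms, so recording their rows and columns defines linear maps $f:a\to u\otimes a'$ and $f':a\to a''\otimes y$. Suppressing $\mu$, we obtain
$$\tau=\big((R_fP);(R_{a'}\varepsilon_uP');\tau'\big)+\big((R_{f'}P);(R_y\tau'')\big)$$
with $\tau':R_{a'}P'\to Q$ and $\tau'':R_{a''}P\to Q'$. The second summand is absent if $Q$ is empty. The induction hypothesis applies to $\tau'$ and $\tau''$. ∎

## 7 Conclusion and Future Work

Every base has a conservative extension over which the calculus of optics describes the 2-cells of every boundary exactly. Over the original base, we have classified the shapes for which this always holds.

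We have characterized the bases that need no extension only under the hypotheses of Theorem 14. A criterion for arbitrary bases remains open, and Theorem 11 shows that it cannot be the existence of duals. We also do not know whether finitely many indeterminates suffice, and we have not axiomatized the equations between the sums in Proposition 16.

Our symmetric theorem concerns a monoidal category acting on itself. For other actions of a symmetric category, the calculus would need more generators, since scalars then act on the empty boundary $1_k$. It would also be interesting to combine our method with the protocol choice of [14].

## A Proofs

### A.1 Comparisons Respect Diagrams (Lemma 6)

Each $h_P$ is natural in $q$, and $h_{PP'}$ at $q$ is $P(h_{P'})$ followed by $h_P$ at $P'q$. Hence the diagrams $d$ satisfying
$$d_{Hq};h_Q=h_P;H(d_q)\quad\text{for all }q$$
are closed under composition, whiskering and inverses. It remains to check the generators.

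For $R_f$ the equation is naturality of $h$. For $\mu$ and $\iota$ it is the assumed compatibility. For the cup and the cap it follows from the mate equations
$$\eta;[x,h]=H\eta;h^\sharp,\qquad(h^\sharp\cdot x);\varepsilon=h;H\varepsilon$$
by inverting $h^\sharp$. The claim about invertibility is immediate from the definition of $h_P$. ∎

### A.2 Evaluation at an Indeterminate (Lemma 10)

Write $M=\mathcal B_0$, and let $D_k$ be the category of boundaries $k\to j$ over $\mathcal B$ and diagrams between them. The symmetric case is treated at the end.

**A base containing the diagrams.** Define a disjoint union of categories
$$\mathcal G_k=\mathcal B_k\ \sqcup\ (M\times D_k)\ \sqcup\ \{\infty\},$$
where $\{\infty\}$ is the terminal category. The three parts have *degrees* $0$, $1$ and $2$. In degree $0$ the action is that of $\mathcal B$. In degree $1$ we put
$$m\odot(n,S)=(m\otimes n,S),\qquad(n,S)\odot x=(n,R_xS).$$
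Every product of total degree at least $2$ is $\infty$.

In degree $1$, the associator is $\mu$, the identity, or the associator of $M$, according as the factor of degree $1$ is first, second or third. The left unitor is that of $M$, and the right unitor is $\iota^{-1}$. The two actions operate on different coordinates. So each coherence axiom in degree $1$ is an axiom of $M$, an equation of Definition 3, or trivial. Thus $\mathcal G$ is a base.

For $x$ in $\mathcal B$, the functor $-\odot x$ preserves degrees, and there are no arrows between different degrees. Consequently the internal homs of $\mathcal B$ remain internal homs in $\mathcal G$. For the same reason, the adjunction between $R_x$ and $L_x$ gives
$$[x,(n,S)]=(n,L_xS)\quad\text{in }\mathcal G.\tag{a}$$

**A lax morphism to presheaves.** On degrees $0$ and $1$, define functors $J$ into $\mathcal S$ by
$$Jx=Kx,\qquad J(n,S)=Kn\odot St.$$
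When $g,g'$ have total degree at most $1$, the associators of $\mathcal S$ and the structure maps of $K$ give natural isomorphisms $J(g\odot g')\cong Jg\odot Jg'$. They respect the constraints by coherence, since $J$ sends the constraints of $\mathcal G$ to composites of constraints of $\mathcal S$ and structure maps of $K$.

Define $N:\mathcal S\to\widehat{\mathcal G}$ by $(Nz)(g)=\mathcal S(Jg,z)$ in degrees $0$ and $1$, and let $(Nz)(\infty)$ be a singleton. There are maps
$$(Nr)(g)\times(Nz)(g')\to N(r\odot z)(g\odot g').$$
They are given by $\odot$ and the isomorphisms above in total degree at most $1$, and they are unique otherwise. With the unit given by $KI\cong I$, they make $N$ a lax morphism. The axioms follow from the preceding paragraph in degree at most $1$, and are trivial at $\infty$.

**The glued base.** Let $\mathit{Gl}_k$ be the comma category $\widehat{\mathcal G}_k\downarrow N_k$. We write $(Z,z)$ for an object $Z\to Nz$. The lax structure of $N$ makes $\mathit{Gl}$ a base, with
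$$(Y,r)\odot(Z,z)=(Y\odot Z,r\odot z).$$
It is closed, with $[(Y,r),(Z,z)]=(W,[r,z])$, where $W$ is the pullback of
$$[Y,Z]\longrightarrow[Y,Nz]\longleftarrow N[r,z].\tag{b}$$
The right-hand map is the transpose of $N[r,z]\odot Y\to N([r,z]\odot r)\to Nz$. To check the universal property, note that a map $(V,v)\odot(Y,r)\to(Z,z)$ is a pair of maps $V\odot Y\to Z$ and $v\odot r\to z$ inducing the same map $V\odot Y\to Nz$. After transposition this is exactly a map $(V,v)\to(W,[r,z])$. The projection $\pi:\mathit{Gl}\to\mathcal S$ is strict.

For $x$ in $\mathcal B$, put $\widehat Kx=(\mathsf yx,Kx)$, with structure map given by $\mathrm{id}_{Kx}$. This defines a morphism $\widehat K:\mathcal B\to\mathit{Gl}$ with $\pi\widehat K=K$. When $(Y,r)=\widehat Kx$, the right-hand map in (b) is invertible. In degree at most $1$ it is the bijection $\mathcal S(Jg,[Kx,z])\cong\mathcal S(J(g\odot x),z)$, and at $\infty$ it is a map of singletons. Therefore
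$$[\widehat Kx,(Z,z)]\cong(Z(-\odot x),[Kx,z]).\tag{c}$$
Both components of $\widehat K$ preserve internal homs, so (c) shows that $\widehat K$ is closed. We regard $\mathit{Gl}$ as a model of $\mathcal B$ through $\widehat K$.

For $S$ in $D_k$, put $ES=(\mathsf y(I,S),St)$, with structure map given by $KI\odot St\cong St$. There are isomorphisms $ES\odot\widehat Kx\cong E(R_xS)$, given by Day convolution in the first component and the identity in the second. They are compatible with $\mu$ and $\iota$ in each component. Their mates are invertible by (a) and (c). So $E:\mathit{Diag}(-,j)\to\mathit{Gl}$ is a comparison with invertible $h$.

By the Yoneda lemma, a map $EP\to EQ$ consists of an arrow $e:(I,P)\to(I,Q)$ and an arrow $Pt\to Qt$ that equals $Je$ up to the unit isomorphisms. Hence
$$\mathit{Gl}(EP,EQ)\cong M(I,I)\times\mathit{Diag}_{\mathcal B}(P,Q).\tag{d}$$

**A section.** Let $\sigma:\mathcal S\to\mathit{Gl}$ be the strict morphism that agrees with $\widehat K$ on $\mathcal A$ and on $T_0$, sends $t$ to $E1_j$, and sends each remaining indeterminate $t'$ to $(\emptyset,t')$. Freeness gives $\pi\sigma=\mathrm{id}$, so $\sigma$ is faithful.

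We claim that $\sigma K\cong\widehat K$ as morphisms $\mathcal B\to\mathit{Gl}$. For $\mathcal B=\mathcal A$ they are equal. For $\mathcal B=\mathcal A[T_0]$, consider pairs $(b,\varphi)$ with $\varphi:\sigma Kb\cong\widehat Kb$, and the arrows of $\mathcal B$ that commute with these isomorphisms. Since $\sigma K$ and $\widehat K$ are closed morphisms, the pairs form a closed base whose projection to $\mathcal B$ is strict and reflects isomorphisms. Both $\mathcal A$ and $T_0$ lift to it, with $\varphi=\mathrm{id}$. By freeness the projection has a strict section, which is the required isomorphism.

It follows that $\sigma$ is a comparison of models of $\mathcal B$ with invertible $h$. Applying Lemma 6 to $\sigma$ and to $E$ gives isomorphisms
$$\sigma(Pt)\cong P(\sigma t)=P(E1_j)\cong EP,$$
natural in $P$. Under them $\sigma(d_t)$ becomes $Ed$. The action of a scalar is natural and is preserved by morphisms of bases. So $\sigma(s*d_t)$ becomes $s*Ed$, whose first component is $\mathsf y(s,d)$.

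By (d), the composite
$$M(I,I)\times\mathit{Diag}_{\mathcal B}(P,Q)\longrightarrow\mathcal S_i(Pt,Qt)\xrightarrow{\ \sigma\ }\mathit{Gl}(EP,EQ)$$
is therefore bijective. Its second map is injective, so its first map is bijective.

**The symmetric case.** Take $\mathcal G=M\sqcup D_0\sqcup\{\infty\}$, with
$$m\otimes S=S\otimes m=R_mS.$$
Through $\mu$ and $\iota$, a bracketed product of $S$ and objects $m_1,\dots,m_n$ is identified with $R_mS$, where $m$ is a product of the $m_l$ in some order. Define each constraint in degree $1$, including the symmetry, as $R_fS$, where $f$ is the canonical isomorphism of $M$ matching up the factors. The axioms hold by coherence for actions and for symmetric monoidal categories.

Put $JS=St$. The isomorphism $J(S\otimes m)\cong JS\otimes Km$ is the identity, and $J(m\otimes S)\cong Km\otimes JS$ is the symmetry of $\mathcal S$. By symmetric coherence, $N$ is a symmetric lax morphism, so $\mathit{Gl}$ is symmetric. The rest of the proof is unchanged, with $ES=(\mathsf yS,St)$ and without the factor $M(I,I)$. ∎

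### A.3 The Classification of Shapes (Theorem 12)

Proposition 7 covers the sources without turns, except $1_k$ for $k\neq0$. For a monoidal category $M$, the *constant base* on $M$ has $M$ in every sort.

**The source $1_k$, with $k\ne0$.** No whiskered generator has this source, so the only diagram out of it is the identity. The interpretation is therefore injective. Now take the constant base on the group $\mathbb Z/2$, viewed as a monoidal category with one object. Every boundary denotes the hom-profunctor, which has two endomorphisms. So the interpretation is not surjective.

**A turn prevents surjectivity.** Take the constant base on the discrete monoidal category $(\mathbb N,+)$. Label one turn of $P$ as $L_1R_1$, and give every other wire of $P$ and $Q$ the label $0$. Since $a+1=b+1$ exactly when $a=b$, both boundaries denote the hom-profunctor. So there is a 2-cell $P\to Q$.

Consider the model in which every $X_k$ is the poset $\bot<\top$, with $p\cdot0=p$ and $p\cdot n=\bot$ for $n>0$. There $[1,-]$ is constantly $\top$. Thus $P\bot=\top$ and $Q\bot=\bot$, and there is no diagram $P\to Q$.

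**A turn prevents injectivity, if the shape carries a diagram.** Let $W$ be the ordered monoid $\bot<e<\top$, with unit $e$ and with $ab=b$ whenever $b\neq e$. Take the constant base on $W\times\mathbb Z/2$. A diagram of the given shape, over any base, maps to the terminal base and from there to this one. We obtain a diagram $d$ of this shape with all labels $e$.

Relabel one turn of the source as $L_\top R_\bot$. Precompose $d$ with a fixed box $L_\top\to L_e$ and with either of the two boxes $R_\bot\to R_e$. The two resulting diagrams are distinct: after projection to the constant base on $\mathbb Z/2$, their interpretations differ by the nontrivial automorphism.

However, $[\![L_\top R_\bot]\!](a,b)$ is the set of arrows from $a\top=\top$ to $b\bot=\bot$, which is empty. So the source denotes the empty module, and the two diagrams have the same interpretation.

If the shape carries no diagram, injectivity is trivial. ∎

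### A.4 A Diagram Commits to an Order (Lemma 13)

Let $W,W'$ range over the possibly empty words consisting only of letters $R_c$. Let $\Sigma$ be the subcategory of $\mathit{Diag}(0,0)$ on the boundaries $W$ and $WL_uR_x$ with the following arrows:

- all diagrams whose target is of the form $W$;
- the diagrams $\delta L_uR_x$, for $\delta:W\to W'$.

These arrows are closed under composition and under prefixing by $R_m$, and they include the structure maps of the action. So $\Sigma$ is a right action. Let $H$ be the nerve of its inclusion.

For $S$ in $\Sigma$, call a diagram $S\to Q$ *normal* if it lies in the image of
$$h_Q:Q(H1_0)(S)\to\mathit{Diag}(S,Q).$$
Unfolding $h_Q$ gives three rules.

- Every diagram $S\to1_0$ is normal.
- A diagram $S\to L_vQ$ is normal exactly when its transpose $R_vS\to Q$ is.
- A diagram $S\to R_yQ$ is normal exactly when it equals $f;(R_yd')$, with $f:S\to R_yS'$ in $\Sigma$ and $d':S'\to Q$ normal.

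By the first and third rules, $\varepsilon_uR_x:R_uL_uR_x\to R_x$ is normal. By the second, so is the identity of $L_uR_x$. By the third, so is the identity of $R_wL_uR_x$. Lemma 6 shows that a normal diagram followed by any diagram is normal. Hence the given diagram $d$ is normal.

Thus $d=f;(R_xd')$ with $f:R_wL_uR_x\to R_xS'$ in $\Sigma$. If $S'=W$, then $d$ factors through $R_xW$, which is isomorphic to some $R_c$. If $S'=WL_uR_x$, then $f=\delta L_uR_x$ for some $\delta:R_w\to R_xW$. Replacing $W$ by an isomorphic $R_c$ gives the second alternative. ∎
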